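\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\ext}{\mathrm{Ext}}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\alg}{\mathbf{Alg}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\spaces}{\mathcal{S}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Classifying Detectable and $L$-Good Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pointed CW-complexes $A$ whose mapping spaces are detected by an algebraic theory. They are the finite wedges of copies of $S^0$, of $S^1$, or of a single localized sphere of dimension at least two. We also prove that, for a finite connected complex $A$, localizations preserve mapping spaces out of $A$ exactly when $A$ is homotopy equivalent to a wedge of spheres of one dimension. This answers a question of Dror Farjoun for finite connected complexes.
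\end{abstract}
\maketitle

\section{Introduction}
\label{INTRO SEC}

The delooping machines of Boardman--Vogt \cite{BV}, May \cite{May} and Segal \cite{Segal} recognize an iterated loop space $\map_*(S^n,Y)$ from operations in finitely many variables. It is natural to ask which spaces $A$ can take the place of the sphere. Every $A$ has a recognition principle if one allows more general structures \cite{BBD}, so the issue is whether finitary operations suffice. Following Bittner \cite{Bittner}, we call $A$ \emph{detectable} if the homotopy theory of the mapping spaces $\map_*(A,Y)$ is that of the algebras over an algebraic theory (see Definition \ref{detectable}).

Badzioch, Chung and Voronov \cite{BCV} proved that spheres are detectable. Sartwell \cite{Sartwell} extended this to the localized spheres $S^n_R$, where $n\geq 2$ and $R$ is a subring of $\QQ$. In the other direction, Bittner \cite[1.1, 1.2]{Bittner} showed that a detectable \emph{finite} complex has the homology of a wedge of spheres of one dimension, which determines its homotopy type if it is also \emph{simply connected}. Our first result is a complete classification, with neither of these hypotheses.

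\begin{theorem}\label{MainThm}
A pointed CW-complex is detectable if and only if it is homotopy equivalent to one of
$$\textstyle\bigvee_m S^0,\qquad \bigvee_m S^1,\qquad \bigvee_m S^n_R,$$
where $0\leq m<\infty$, $n\geq 2$, and $R$ is a subring of $\QQ$.
\end{theorem}

For example, no non-contractible acyclic space is detectable, and neither is the rational circle. The same list classifies the homotopy self-projective spaces of Sartwell, and so confirms his expectation \cite[\S 3]{Sartwell} that the finite ones are wedges of spheres. Allowing theories with many sorts, and dropping all conditions on underlying spaces, produces no new homotopy theories:

\begin{corollary}\label{sorted}
Suppose that the $\infty$-category of $A$-cellular spaces is equivalent to the $\infty$-category of algebras over a many-sorted finitary theory. Then the $A$-cellular spaces are the $S$-cellular spaces, where $S$ is one of $\ast$, $S^0$, $S^1$, or $S^n_R$ with $n\geq 2$.
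\end{corollary}

For finite complexes a much weaker hypothesis than detectability is enough. A space $A$ is \emph{$L$-good} if every localization $L_f\map_*(A,X)$ is equivalent, as a pointed space, to some $\map_*(A,Y)$. No naturality, and no relation between $X$ and $Y$, is required. Dror Farjoun \cite[9.F]{Farjoun} asked which spaces have this property. Badzioch and Dorabia{\l}a \cite[1.2]{BD} studied the question for finite connected complexes, and proved that the reduced rational cohomology of an $L$-good complex lies in a single degree. An equivariant version is given in \cite{GK}. Bittner \cite[\S 3]{Bittner} excluded torsion up to that degree when the rational cohomology is nonzero, and treated higher torsion under the stronger assumption that $Y$ is a localization of $X$ \cite[\S 4]{Bittner}. Our second result settles the question in the setting of \cite{BD}.

\begin{theorem}\label{LThm}
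For a finite, connected, pointed CW-complex $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is $L$-good;
\item every Postnikov section of a space $\map_*(A,X)$ is equivalent, as a pointed space, to some $\map_*(A,Y)$;
\item $A\simeq\bigvee_m S^n$ for some $m\geq 0$, $n\geq 1$;
\item $A$ is detectable.
\end{enumerate}
\end{theorem}

Our proofs do not rely on the restrictions found in \cite{BD} and \cite{Bittner}, but the idea of testing $L$-goodness on Postnikov sections is taken from \cite{BD}.

\

{\bf Organization of the paper.}
Section \ref{ALG SEC} translates detectability into a statement about colimits. In Section \ref{PROJ SEC} we show that a connected detectable space is a co-H-space, which controls its fundamental group, and then compute its homology. The next two sections concern $L$-good complexes. Section \ref{HOM SEC} determines their homology by passing to spectra and using the thick subcategory theorem. Section \ref{PI SEC} deals with their fundamental groups by means of Stallings' theorem on ends. The results stated above are deduced in Section \ref{MAIN SEC}.

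\section{Algebraic Theories}
\label{ALG SEC}

We write $\spaces$ and $\spaces_*$ for the $\infty$-categories of spaces and of pointed spaces. Limits and colimits in them are homotopy limits and colimits. The $\infty$-category $\cell(A)$ of \emph{$A$-cellular spaces} is the smallest full subcategory of $\spaces_*$ that contains $A$ and is closed under colimits. It is closed under retracts, and contains $A\wedge K$ for every pointed space $K$. Its inclusion in $\spaces_*$ has a right adjoint $CW_A$. We put
$$h_A=\map_*(A,-),$$
so that $h_A(CW_AX)\simeq h_A(X)$. The $\infty$-category $\cell(A)$ is presented by the right Bousfield localization $R^A\Top_*$, whose fibrations are the Serre fibrations and whose weak equivalences are the maps inverted by $h_A$ \cite[\S 5.1]{Hirschhorn}.

An \emph{algebraic theory} is a simplicial category $\TT$ whose objects $T_0,T_1,\dots$ are the finite powers of $T_1$, with $T_0$ a zero object. Its \emph{algebras} are the product-preserving simplicial functors from $\TT$ to pointed simplicial sets. They form a model category $\alg^{\TT}$, with weak equivalences and fibrations created by the functor $U$ of evaluation at $T_1$.

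\begin{definition}[{\cite[2.2]{Bittner}}]\label{detectable}
A pointed CW-complex $A$ is \emph{detectable} if, for some algebraic theory $\TT$, there is a Quillen equivalence $\tilde B\colon\alg^{\TT}\rightleftarrows R^A\Top_*\colon\tilde\Omega$ such that $U\tilde\Omega$ is naturally weakly equivalent to $h_A$.
\end{definition}

\begin{definition}[{\cite[\S 3]{Sartwell}}]
A pointed CW-complex $A$ is (homotopy) \emph{self-projective} if $h_A\colon\cell(A)\to\spaces$ preserves filtered colimits and geometric realizations of simplicial objects.
\end{definition}

The ``if'' part of the next statement is due to Sartwell \cite[4.1]{Sartwell}.

\begin{proposition}\label{criterion}
A pointed CW-complex is detectable if and only if it is self-projective.
\end{proposition}

\begin{proof}
By the rigidification theorem (\cite{Badzioch}, and \cite{Rosicky} for simplicial theories), $\alg^{\TT}$ presents the $\infty$-category of product-preserving functors $\TT\to\spaces$. In this $\infty$-category filtered colimits and realizations are computed objectwise \cite[5.5.8.10]{HTT}, so $U$ preserves them. If $A$ is detectable, the Quillen equivalence identifies this $\infty$-category with $\cell(A)$ and $U$ with $h_A$. Hence $A$ is self-projective.

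Conversely, let $\TT$ be the opposite of the simplicial category of the wedges $\bigvee_kA$, $k\geq0$. The formula $\tilde\Omega X(T_k)=\mathrm{Sing}\,\map_*(\bigvee_kA,X)$ defines a right Quillen functor \cite[\S 2]{Bittner}, which presents the restricted Yoneda functor. If $A$ is self-projective, these wedges are compact projective objects that generate $\cell(A)$ under colimits. The restricted Yoneda functor is then an equivalence by \cite[5.5.8.22]{HTT}.
\end{proof}

\section{Self-Projective Spaces}
\label{PROJ SEC}

The following proposition is what lets us dispense with simple connectivity.

\begin{proposition}\label{coH}
A connected self-projective space $A$ is a co-H-space.
\end{proposition}

\begin{proof}
Let $j\colon A\vee A\to A\times A$ be the inclusion, let $N_\bullet$ be its \v{C}ech nerve in $\spaces_*$, and put $Y=|CW_AN_\bullet|$. As $N_0=A\vee A$ is $A$-cellular, $j$ factors as
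$$A\vee A\overset{i}{\longrightarrow}Y\overset{q}{\longrightarrow}A\times A.$$
We may arrange that $q$ is a fibration and $qi=j$. By self-projectivity $h_A(Y)\simeq|h_A(N_\bullet)|$, and $h_A(N_\bullet)$ is the \v{C}ech nerve of $h_A(j)$. Thus $h_A(q)$ is an equivalence onto the union of those components of $h_A(A\times A)$ which meet the image of $h_A(j)$.

We claim that $q$ has a pointed section. Using unpointed mapping spaces, consider the fibration
$$\rho\colon\map(A,Y)\to Y\times_{A\times A}\map(A,A\times A),\qquad \rho(u)=(u(\ast),qu).$$
It is a map between fibrations over $Y$, and over the base point it restricts to $h_A(q)$. The space $Y$ is connected, since it is $A$-cellular. So every fibre of $\rho$ is empty or weakly contractible. Define a map $\sigma$ from $A$ to the target of $\rho$ by
$$\sigma(a)=\big(i(a,\ast),\ b\mapsto(a,b)\big).$$
The point $\sigma(\ast)$ is the image under $\rho$ of $b\mapsto i(\ast,b)$. Since $A$ is connected, all fibres of $\rho$ over the image of $\sigma$ are nonempty, and therefore $\sigma$ lifts through $\rho$. The adjoint of a lift is a pointed map $s\colon A\times A\to Y$ with $qs=\mathrm{id}$.

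It follows that the diagonal $\Delta=q(s\Delta)$ is in the image of $h_A(q)$. Hence $\Delta$ factors through $j$ up to pointed homotopy.
\end{proof}

\begin{corollary}\label{low}
Let $A$ be self-projective. If $A$ is not connected then $A\simeq\bigvee_mS^0$. If $A$ is connected and $\pi_1A\neq 1$ then $A\simeq\bigvee_mS^1$. In both cases $m$ is finite.
\end{corollary}

\begin{proof}
Put $n=0$ in the first case and $n=1$ in the second. We first check that $S^n$ is a retract of $A$ up to homotopy. For $n=0$ this is clear. For $n=1$ it follows from the classical fact that the fundamental group $G$ of a co-H-space is free. (The comultiplication embeds $G$ in $G\ast G$ as a subgroup that meets each conjugate of either factor trivially, so the Kurosh subgroup theorem applies.) Thus all wedges of $n$-spheres lie in $\cell(A)$.

Now $A\simeq|W_\bullet|$, where each $W_k$ is a wedge of $n$-spheres. For $n=0$ take the singular complex of $A$, and for $n=1$ take the levelwise classifying space of its Kan loop group. Since $h_A$ preserves this realization, the identity of $A$ factors through $W_0$ up to homotopy. Since $h_A$ preserves filtered colimits, it factors through a finite subwedge. A homotopy retract of a finite set is equivalent to a finite set. A homotopy retract of a finite wedge of circles is aspherical with finitely generated free fundamental group.
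\end{proof}

For the simply connected case we need a fact about abelian groups.

\begin{lemma}\label{abelian}
Let $H$ be an abelian group with $\ext(H,H)=0$. Suppose that, for $L=\ZZ$ and for $L=\QQ$, every homomorphism $H\to\bigoplus_{\NN}H\otimes L$ has only finitely many nonzero components. Then $H\cong R^m$ for a subring $R\subseteq\QQ$ and a finite $m$.
\end{lemma}

\begin{proof}
Suppose that $H$ has an element of prime order $p$. Then $H/pH=\ext(\ZZ/p,H)$ is a quotient of $\ext(H,H)$, so $H=pH$. Hence $H$ contains $\ZZ/p^\infty$, necessarily as a summand. Projection to this summand followed by $x\mapsto(p^kx)_{k\in\NN}$ contradicts the hypothesis for $L=\ZZ$. So $H$ is torsion-free. By the hypothesis for $L=\QQ$ its rank $m$ is finite, and in particular $H$ is countable.

Let $R$ be obtained from $\ZZ$ by inverting the primes $p$ with $pH=H$. Then $H$ is an $R$-module. Choose a submodule $R^m\subseteq H$ with torsion quotient $T$. The exact sequence
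$$H^m\cong\hom(R^m,H)\to\ext(T,H)\to\ext(H,H)=0$$
shows that $\ext(T,H)$ is countable.

Suppose that $T$ is infinite, and write it as the union of finite subgroups $T_0\subsetneq T_1\subsetneq\cdots$. A prime dividing the order of some $T_k$ is not invertible in $R$, so $\ext(T_{k+1}/T_k,H)\neq0$. As $\hom(T_k,H)=0$, this group is the kernel of the surjection $\ext(T_{k+1},H)\to\ext(T_k,H)$. Therefore $\lim_k\ext(T_k,H)$ is uncountable. But it is a quotient of $\ext(T,H)$ by the Milnor sequence. So $T$ is finite, and $H$ is a finitely generated torsion-free module over the principal ideal domain $R$.
\end{proof}

\begin{proposition}\label{high}
If $A$ is simply connected and self-projective, then $A\simeq\bigvee_mS^n_R$ with $m$ finite, $n\geq2$, and $R$ a subring of $\QQ$.
\end{proposition}

\begin{proof}
For every connected pointed space $B$, the infinite symmetric product $SP^\infty B$ is $B$-cellular \cite[4.A]{Farjoun}. So $K\mapsto SP^\infty(A\wedge K)$ is a functor $\spaces_*\to\cell(A)$. It preserves filtered colimits and realizations, as one sees by modelling $SP^\infty$ by the reduced free simplicial abelian group. Hence so does the functor
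$$\Phi(K)=h_A(SP^\infty(A\wedge K)).$$
A connected $K$ is the realization of a simplicial set with one vertex, and $\Phi(\ast)\simeq\ast$. Thus $\Phi(K)$ is connected whenever $K$ is.

The group $\pi_t\Phi(K)$ consists of the homotopy classes of chain maps $\tilde C_*(\Sigma^tA)\to\tilde C_*(A\wedge K)$. Writing $H_i=\tilde H_i(A;\ZZ)$, we get a short exact sequence, natural in $K$:
$$\prod_i\ext(H_i,\tilde H_{i+t+1}(A\wedge K))\rightarrowtail\pi_t\Phi(K)\twoheadrightarrow\prod_i\hom(H_i,\tilde H_{i+t}(A\wedge K)).$$
Taking $t=0$, first with $K=S^1$ and then with $K=S^r_{\QQ}$, gives
\begin{equation}\label{vanish}
\ext(H_i,H_i)=0,\qquad \hom(H_i,H_{i-r}\otimes\QQ)=0\quad\text{for } r\geq1.
\end{equation}
Next take $t=1$ and $K=\bigvee_{\NN}S^1_L$, with $L=\ZZ$ or $\QQ$. Every element of $\pi_1\Phi(K)$ comes from a finite subwedge of $K$. So every homomorphism $H_i\to\bigoplus_{\NN}H_i\otimes L$ has only finitely many nonzero components.

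By Lemma \ref{abelian} each $H_i$ is free of finite rank over a subring of $\QQ$. By the second part of (\ref{vanish}) at most one $H_i$ is nonzero. So $A$ is a simply connected Moore space of type $(R^m,n)$, which is to say $A\simeq\bigvee_mS^n_R$.
\end{proof}

\section{Homology of $L$-Good Spaces}
\label{HOM SEC}

As in \cite[1.A]{Farjoun}, a space $X$ is $f$-local if $f$ induces an equivalence on unpointed mapping spaces into $X$, and $L_f$ is the associated localization. For $f\colon S^{k+1}\to\ast$ this is the Postnikov section $\tau_{\leq k}$, which kills the homotopy groups above degree $k$ in every component. So an $L$-good space has the following property.

\begin{definition}
A pointed CW-complex $A$ is \emph{Postnikov-good} if for every pointed space $X$ and every $k\geq0$ there are a pointed space $Y$ and a pointed equivalence $\tau_{\leq k}\map_*(A,X)\simeq\map_*(A,Y)$.
\end{definition}

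The aim of this section is the following result.

\begin{theorem}\label{homology}
If $A$ is a finite Postnikov-good complex, then $\tilde H_*(A;\ZZ)$ is free and is nonzero in at most one degree.
\end{theorem}

The difficulty is that nothing is known about $Y$. We begin by replacing it with a spectrum, using an ultraproduct (see \cite{BSS} for ultraproducts in homotopy theory). We write $F(-,-)$ for function spectra.

\begin{lemma}\label{ultra}
Let $A$ be a finite pointed complex and let $E$ be a spectrum whose homotopy groups are finite. Suppose that for all large $N$ there is a pointed equivalence $\Omega^\infty\Sigma^NE\simeq\map_*(A,Y_N)$. Then $E\simeq F(\Sigma^\infty A,Y)$ for some spectrum $Y$.
\end{lemma}

\begin{proof}
Represent $A$ by a finite simplicial set, and fix a non-principal ultrafilter $\mathcal U$ on $\NN$. For a sequence $Z=(Z_N)$ of pointed Kan complexes put
$$\Theta(Z)_j=\colim_{J\in\mathcal U}\ \prod_{N\in J,\ N\geq j}\Omega^{N-j}Z_N.$$
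This is a Kan complex, and is unchanged if we alter finitely many $Z_N$. Mapping out of a finite simplicial set commutes with products and filtered colimits. So $\Theta(Z)$ is an $\Omega$-spectrum, $\pi_i\Theta(Z)$ is the ultraproduct of the groups $\pi_{i+N}Z_N$, and
$$\Theta\big((\map_*(A,Z_N))_N\big)\simeq F(\Sigma^\infty A,\Theta(Z)).$$
In particular $\Theta$ preserves termwise equivalences.

Represent $E$ by an $\Omega$-spectrum $(E_N)$ of Kan complexes. The structure maps $E_j\to\Omega^{N-j}E_N$ give a map $E\to\Theta((E_N)_N)$. On $\pi_i$ this is the diagonal map from $\pi_iE$ to its ultrapower, which is bijective because $\pi_iE$ is finite. So we can take $Y=\Theta((Y_N)_N)$.
\end{proof}

Fix a prime $p$. Until the proof of Theorem \ref{homology} all spectra are $p$-local, $\Sph$ is the $p$-local sphere, $H=H\FF_p$, and $H_*$ is mod $p$ homology. A spectrum is \emph{$k$-connective} if its homotopy vanishes below degree $k$, and \emph{$k$-truncated} if its homotopy vanishes above degree $k$. It is \emph{$\pi$-finite} if the sum of its homotopy groups is finite. A $\pi$-finite spectrum $W$ is built from finitely many shifts of $H$, and has an Euler characteristic
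$$\chi(W)=\sum_j(-1)^j\log_p|\pi_jW|,$$
which is additive in cofibre sequences. Spectra whose smash product with a finite spectrum is $\pi$-finite were studied by Mahowald and Rezk \cite{MR}, and the resulting Euler characteristics appear in \cite[\S 7]{Levy}.

The Morava K-theories $K(i)$, with $K(0)=H\QQ$, have K\"unneth isomorphisms and vanish on $\pi$-finite spectra. We need the following facts about them.

\begin{theorem}[\cite{Ravenel, Mitchell, HS}]\label{thick}
Every nonzero finite $p$-local spectrum $D$ has a \emph{type} $h<\infty$, such that $K(i)_*D=0$ exactly when $i<h$. Every $h\geq0$ occurs. A thick subcategory of finite $p$-local spectra that contains a spectrum of type $h$ contains all those of type at least $h$.
\end{theorem}

\begin{lemma}\label{finitetype}
Let $D$ be a finite, $0$-connective, rationally trivial spectrum with $H_0D\neq0$. Let $E$ be $0$-connective and $\pi$-finite. If $E\simeq D\wedge Y$ for some $Y$, then $Y$ can be chosen $0$-connective, with each $\pi_jY$ finitely generated over $\ZZ_{(p)}$.
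\end{lemma}

\begin{proof}
Since $H_*E\cong H_*D\otimes H_*Y$, the groups $H_jY$ are finite, and vanish for $j<0$. Let $I$ be the fibre of $\Sph\to H$, which is $0$-connective. Consider the Adams tower $Y_s=Y\wedge(\Sph/I^{\wedge s})$ and its limit $\hat Y$. The layers $Y\wedge I^{\wedge s}\wedge H$ are $0$-connective with finite homotopy groups. Hence $\hat Y$ is $0$-connective, and $\pi_j\hat Y=\lim_s\pi_jY_s$ is an abelian pro-$p$ group. The Adams tower of $H$ converges to $H$, so that of any $\pi$-finite spectrum converges. As $D$ is finite, we obtain
$$D\wedge\hat Y\simeq\lim_sE\wedge(\Sph/I^{\wedge s})\simeq E.$$

By the K\"unneth formula again, the groups $H_j\hat Y$ are finite. They are the integral homology groups of the $0$-connective spectrum $\hat Y/p$, whose homotopy groups are therefore finite. So $(\pi_j\hat Y)/p$ is finite, and the pro-$p$ group $\pi_j\hat Y$ is the sum of a finite group and $\ZZ_p^{r_j}$ for some finite $r_j$. The surjections $\pi_j\hat Y\to(\ZZ_p/\ZZ_{(p)})^{r_j}$ have rational targets, so they are realized by a map from $\hat Y$ to a rational spectrum $Q$. Since $D\wedge Q\simeq\ast$, the fibre of this map has the required properties.
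\end{proof}

\begin{proposition}\label{stable}
Let $D$ be a finite $p$-local spectrum such that $H_*D$ is nonzero in at least two degrees. Then there are a spectrum $X$ and an integer $k$ such that $\tau_{\leq k}(D\wedge X)$ is $\pi$-finite and is not of the form $D\wedge Y$.
\end{proposition}

\begin{proof}
After a shift, $D$ has cells in dimensions $0$ to $d$ only, where $d>0$ and $H_0D\neq0\neq H_dD$. Let $h$ be the type of $D$.

The case $h=0$ is a mod $p$ version of the argument in \cite{BD}. Take $X=H$ and $k=0$. Then $E=\tau_{\leq0}(D\wedge H)$ is nonzero and $\pi$-finite, with homotopy in degree $0$ only. Suppose that $E\simeq D\wedge Y$. The finite spectra $V$ with $V\wedge Y$ $\pi$-finite form a thick subcategory containing $D$. By Theorem \ref{thick} it contains $\Sph$, so $Y$ is $\pi$-finite. Let $a\leq b$ be the lowest and highest degrees in which $Y$ has homotopy. Then
$$\pi_aE\cong H_0(D;\pi_aY)\neq0,\qquad\pi_{b+d}E\cong H_d(D;\pi_bY)\neq0.$$
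This is impossible, because $a<b+d$.

Now let $h\geq1$. Choose a nonzero finite spectrum $X$ of type greater than $h$, with cells in dimensions $0$ to $e$. The spectra $E_k=\tau_{\leq k}(D\wedge X)$ are $\pi$-finite, since $D\wedge X$ is finite and rationally trivial. We will prove:
\begin{equation}\label{claim}
\text{if $k\geq d+e$ and $E_k\simeq D\wedge Y$ for some $Y$, then $\chi(E_k)=0$.}
\end{equation}
This suffices. Indeed, if every $E_k$ had this form, then (\ref{claim}) would give $\pi_k(D\wedge X)=0$ for all $k>d+e$. The nonzero finite spectrum $D\wedge X$ would then be $\pi$-finite, hence $K(i)$-acyclic for every $i$, contrary to Theorem \ref{thick}.

To prove (\ref{claim}), choose $Y$ as in Lemma \ref{finitetype}. It has a minimal $p$-local cell structure, with $\dim H_jY$ cells of dimension $j$. Let $\phi\colon X'\to Y$ be the inclusion of the $e$-skeleton.

\emph{Step 1: $\phi$ is an isomorphism on $\pi_j$ for $j\leq k$, and $X'$ has type greater than $h$.}
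The map $D\wedge X\to E_k$ is an isomorphism on $H_j$ for $j\leq k$ and is onto for $j=k+1$. Moreover $H_{k+1}(D\wedge X)=0$. So the Poincar\'e series of $D\wedge X$ and $D\wedge Y$ agree through degree $k+1$. Dividing by the series of $D$ gives $\dim H_jY=\dim H_jX$ for $j\leq k+1$. Thus $Y/X'$ is $(k+2)$-connective, which proves the first assertion.

As $D\wedge X$ has dimension at most $k$, the map $D\wedge X\to E_k\simeq D\wedge Y$ lifts to $D\wedge X'$. The lift is a homology isomorphism through degree $k$, and neither side has homology in higher degrees. So $D\wedge X\simeq D\wedge X'$. Since $K(h)_*X=0$ and $K(h)_*D\neq0$, it follows that $K(h)_*X'=0$.

\emph{Step 2: $\pi_jY=0$ for $k-d<j\leq k$.}
The Spanier--Whitehead dual $D^\vee$ has type $h$, and $F(D^\vee,Y)\simeq E_k$ is bounded above. By Step 1 and Theorem \ref{thick}, $F(X',Y)$ is also bounded above, say $r$-truncated with $r\geq 0$. Then
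$$[X'\wedge\tau_{>r}\Sph,Y]=[\tau_{>r}\Sph,F(X',Y)]=0.$$
So $\phi$ factors through $W=X'\wedge\tau_{\leq r}\Sph$. This spectrum is $\pi$-finite, because $X'$ is finite and rationally trivial.

Since $H_dD\neq0$, the spectrum $\Sigma^jH$ is a retract of $\Sigma^{j+d}H\wedge D^\vee$. Hence $[\Sigma^jH,Y]$ is a summand of $[\Sigma^{j+d}H,E_k]$, which vanishes for $j>k-d$. The cover $\tau_{>k-d}W$ is built from finitely many such $\Sigma^jH$, so every map from it to $Y$ is null. Therefore $W\to Y$, and with it $\phi$, is zero on $\pi_j$ for $j>k-d$. Together with Step 1 this proves the assertion.

\emph{Step 3: $\chi(E_k)=0$.}
The spectrum $Y'=\tau_{\leq k}Y\simeq\tau_{\leq k}X'$ is $\pi$-finite by Step 1, and $(k-d)$-truncated by Step 2. So $D\wedge Y'$ is $k$-truncated. The map $E_k\simeq D\wedge Y\to D\wedge Y'$ has $(k+1)$-connective fibre, and both sides are $k$-truncated, so it is an equivalence. By additivity $\chi(E_k)=c\,\chi(Y')$, where $c$ is the alternating count of the cells of $D$. Finally $c=0$, because $D$ is rationally trivial.
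\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
Suppose that $\tilde H_*(A;\FF_p)$ is nonzero in two degrees for some $p$. Let $D$ be the $p$-localization of the dual of $\Sigma^\infty A$, and let $E=\tau_{\leq k}(D\wedge X)$ be given by Proposition \ref{stable}. For all large $N$ we have
$$\Omega^\infty\Sigma^NE\simeq\tau_{\leq N+k}\map_*(A,\Omega^\infty\Sigma^NX),$$
and by hypothesis this is a mapping space out of $A$. Lemma \ref{ultra} gives $E\simeq F(\Sigma^\infty A,Y)$. Localizing at $p$, we get $E\simeq D\wedge Y_{(p)}$, a contradiction.

So for each $p$ the reduced mod $p$ homology of $A$ lies in at most one degree. Any $p$-torsion in $\tilde H_*(A;\ZZ)$ would contribute to two adjacent degrees. Hence $\tilde H_*(A;\ZZ)$ is free, and lies in at most one degree.
\end{proof}

\section{Fundamental Groups of $L$-Good Spaces}
\label{PI SEC}

Stable methods cannot distinguish an acyclic space from a point. To go further we use the components of $\map_*(A,X)$ that contain essential maps, and so cohomology with local coefficients. For an abelian group $V$ we write $V[p]$ for the subgroup of elements killed by $p$. A module over a group is called torsion-free if its underlying abelian group is.

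\begin{lemma}\label{module}
Let $A$ be a finite connected complex whose fundamental group $G$ is not free. Then there are a prime $p$ and a torsion-free $G$-module $M$ with $H^2(A;M)[p]\cong\ZZ/p$.
\end{lemma}

\begin{proof}
For any connected complex $B$ there is an exact sequence
$$0\to H^2(\pi_1B;M)\to H^2(B;M)\to\hom(\pi_2B,M).$$
It shows that
\begin{equation}\label{hopf}
H^2(B;M)[p]\cong H^2(\pi_1B;M)[p]\quad\text{for torsion-free }M.
\end{equation}
So we need a torsion-free $M$ with $H^2(G;M)[p]\cong\ZZ/p$. Coinduction preserves torsion-free modules, so by Shapiro's lemma it is enough to find such a module for some subgroup of $G$. If $G$ has a subgroup of prime order $p$, the trivial module $\ZZ$ over that subgroup will do.

Suppose then that $G$ is torsion-free. By Grushko's theorem it has a freely indecomposable free factor that is neither trivial nor infinite cyclic. This factor is finitely presented, being a retract of $G$, and we replace $G$ by it. Stallings' theorem \cite{Stallings} says that a finitely generated torsion-free group with more than one end is infinite cyclic or a nontrivial free product. So $G$ has one end, that is,
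$$H^0(G;\ZZ G)=H^1(G;\ZZ G)=0.$$
If $J\subset\ZZ G$ is the augmentation ideal, it follows that $H^1(G;J)\cong\ZZ$, generated by the class of the extension $J\to\ZZ G\to\ZZ$. Note also that $H^1(G;-)$ commutes with direct sums, as $G$ is finitely generated. In particular it vanishes on free modules.

We claim that for any torsion-free module $M$ and any subgroup $K\subseteq H^2(G;M)$ there is a torsion-free module $M'\supseteq M$ such that $H^2(G;M)\to H^2(G;M')$ has kernel exactly $K$. Indeed, $H^2(G;M)\cong\ext^1_{\ZZ G}(J,M)$, so the elements of $K$ classify an extension
$$0\to M\to M'\to\textstyle\bigoplus_{v\in K}J\to0.$$
Its connecting map $\bigoplus_{v\in K}\ZZ\cong H^1(G;\bigoplus_{v\in K}J)\to H^2(G;M)$ sends the generator indexed by $v$ to $\pm v$. Its image is therefore $K$, which proves the claim.

Now choose an exact sequence $0\to M_0\to F\to J/pJ\to0$ with $F$ free. Since $H^0(G;\FF_pG)=0$ and $H^1(G;F)=0$, the connecting maps
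$$\ZZ/p=H^0(G;\FF_p)\to H^1(G;J/pJ)\to H^2(G;M_0)$$
are injective. So we have a torsion-free module $M_0$ and a class $u_0\in H^2(G;M_0)$ of order $p$. Given $M_i$ and $u_i$, write $H^2(G;M_i)[p]=\langle u_i\rangle\oplus K_i$. Apply the claim to $K_i$ to obtain $M_{i+1}$, and let $u_{i+1}\neq0$ be the image of $u_i$. The union $M$ of the $M_i$ is torsion-free. The cohomology of a finite presentation complex of $G$ commutes with filtered colimits of modules, so (\ref{hopf}) gives
$$H^2(G;M)[p]\cong\colim_iH^2(G;M_i)[p]\cong\ZZ/p,$$
as required.
\end{proof}

The next lemma restricts the homotopy types of mapping spaces out of an acyclic complex.

\begin{lemma}\label{acyclic}
Let $A$ be an acyclic complex, $g\colon A\to Y$ a pointed map, and $t\geq2$. Suppose that $\pi_i(\map_*(A,Y),g)=0$ for $i>t$, and put $V=\pi_t(\map_*(A,Y),g)$. Then there is no prime $p$ with $V[p]\cong\ZZ/p$.
\end{lemma}

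\begin{proof}
Let $W=\map(A,Y)$ be the unpointed mapping space, based at $g$. Let $\mathcal Z$ be the space of triples $(a,u,\gamma)$, where $a\in A$, $u\in W$, and $\gamma$ is a path from $u(a)$ to $g(a)$. The projection $\mathcal Z\to A$ is a fibration with a section $a\mapsto(a,g,\mathrm{const})$. Its fibre over the base point is equivalent to $\map_*(A,Y)$, based at $g$. The groups $\pi_t$ of the fibres form a local system on $A$, so $G=\pi_1A$ acts on $V$. Let $\Gamma$ be the space of sections, based at the given one. The fibrewise $t$-fold loop space of $\mathcal Z$ has homotopy discrete fibre $V$, and therefore $\pi_t\Gamma\cong V^G$.

On the other hand, $\Gamma$ is the homotopy fibre over $g$ of the map
$$\delta\colon\map(A,W)\to W,\qquad\delta(w)(a)=w(a)(a).$$
The inclusion of constant maps $c\colon W\to\map(A,W)$ satisfies $\delta c=\mathrm{id}$. It is also a section of evaluation at the base point. The fibre $\map_*(A,W)$ of this evaluation has $\pi_i=[\Sigma^iA,W]=0$ for $i\geq1$, since $\Sigma A$ is contractible. So $c$, and hence $\delta$, is an isomorphism on $\pi_i$ for $i\geq1$. We conclude that $V^G\cong\pi_t\Gamma=0$.

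If $V[p]$ had order $p$, the perfect group $G$ would act trivially on it, and $V^G$ would be nonzero.
\end{proof}

\begin{theorem}\label{homotopy}
If $A$ is a finite, connected, Postnikov-good complex, then $A\simeq\bigvee_mS^n$ for some $m\geq0$, $n\geq1$.
\end{theorem}

\begin{proof}
By Theorem \ref{homology}, $A$ has the homology of $\bigvee_mS^n$ for some $m\geq0$ and $n\geq1$. Hence $\Sigma A\simeq\bigvee_mS^{n+1}$. Put $G=\pi_1A$ and fix $N\geq\max(n,\dim A)+3$.

We use the following standard computation. Let $B$ be a pointed space with $\pi_jB=0$ for all $j>n$ other than $N$. For $n<i\leq N$ the $i$-fold loop spaces of its base component are of type $K(\pi_NB,N-i)$. So for every pointed map $g\colon A\to B$,
\begin{equation}\label{twisted}
\pi_i(\map_*(A,B),g)\cong H^{N-i}(A,\ast;g^*\pi_NB)\qquad(n<i\leq N).
\end{equation}

Given a $G$-module $M$, let $X=EG\times_GK(M,N)$, and choose a pointed equivalence $\tau_{\leq N-2}\map_*(A,X)\simeq\map_*(A,Y)$. Let $g\colon A\to Y$ correspond to the composite of the canonical map $A\to BG$ and the zero section $BG\to X$. Applying (\ref{twisted}) to $X$, we find
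\begin{equation}\label{atg}
\pi_i(\map_*(A,Y),g)\cong
\begin{cases}
H^{N-i}(A;M)&n<i\leq N-2,\\
0&i>N-2.
\end{cases}
\end{equation}
Comparing the components of the constant maps, and using $\Sigma A\simeq\bigvee_mS^{n+1}$, we also find
\begin{equation}\label{atnull}
(\pi_{n+i}Y)^m\cong
\begin{cases}
(\pi_{n+i}X)^m&1\leq i\leq N-2,\\
0&i>N-2.
\end{cases}
\end{equation}
This is a bijection for $i=1$ and an isomorphism of groups for $i\geq2$. There are three cases.

\emph{Case 1: $m=0$.} The group $G$ is perfect, so if it is nontrivial it is not free. Choose $M$ and $p$ by Lemma \ref{module}. Then (\ref{atg}) contradicts Lemma \ref{acyclic} with $t=N-2$. So $G=1$ and $A$ is contractible.

\emph{Case 2: $m\geq1$ and $n\geq2$.} Again $G$ is perfect. Suppose that it is nontrivial, and choose $M$ and $p$ by Lemma \ref{module}. By (\ref{atnull}), $\pi_jY=0$ for all $j>n$ other than $N$, and $M'=\pi_NY$ is torsion-free. So (\ref{twisted}) applies to $Y$, and comparison with (\ref{atg}) gives
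$$H^1(A,\ast;g^*M')=0,\qquad H^2(A;g^*M')\cong H^2(A;M).$$
The exact sequence of the pair $(A,\ast)$ embeds $M'/(M')^G$ in the first group, so $G$ acts trivially on $M'$. As $H_1(A;\ZZ)=0$, the group $H^2(A;g^*M')\cong\hom(H_2(A;\ZZ),M')$ is then torsion-free. This contradicts the choice of $M$. So $A$ is simply connected, and $A\simeq\bigvee_mS^n$ by the Hurewicz and Whitehead theorems.

\emph{Case 3: $m\geq1$ and $n=1$.} Let $M$ be arbitrary. By (\ref{atnull}), $\pi_jY=0$ for all $j\geq2$. So (\ref{twisted}) and (\ref{atg}) give $H^j(A;M)=0$ for all $j\geq2$. By Lemma \ref{module}, $G$ is free. For $M=\hom(\ZZ G,\QQ/\ZZ)$ we have $H^j(A;M)\cong\hom(H_j(\tilde A;\ZZ),\QQ/\ZZ)$, where $\tilde A$ is the universal cover. Hence $\tilde A$ is contractible, and $A\simeq K(G,1)\simeq\bigvee_mS^1$.
\end{proof}

\section{Proofs of the Main Theorems}
\label{MAIN SEC}

\begin{proof}[Proof of Theorem \ref{MainThm}]
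A detectable space is self-projective by Proposition \ref{criterion}. By Corollary \ref{low} and Proposition \ref{high} it is on the list.

The converse is known \cite{BCV, Sartwell, Bittner}, and we recall the reason. The case $m=0$ is trivial. Let $A=\bigvee_mS$, where $m\geq1$ and $S$ is one of the listed spheres, of dimension $n$. Then $\cell(A)=\cell(S)$ and $h_A\simeq(h_S)^m$. Every $S$-cellular space is $(n-1)$-connected, and is $R$-local if $S=S^n_R$ with $n\geq2$. So $h_S\simeq\Omega^n$ on $\cell(S)$. The functor $\Omega^n$ preserves filtered colimits and realizations of $(n-1)$-connected spaces, and finite products commute with both. Thus $A$ is self-projective, and hence detectable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sorted}]
The hypothesis means that $\cell(A)$ is equivalent to the $\infty$-category of product-preserving functors $\TT\to\spaces$, for a small $\infty$-category $\TT$ with finite products. The corepresentable functors correspond to a set $\mathcal B$ of spaces that generates $\cell(A)$ under colimits and is closed under finite wedges up to equivalence. For $B\in\mathcal B$ the functor $h_B$ is an evaluation functor, so it preserves filtered colimits and realizations in $\cell(A)$, and hence in $\cell(B)$. Thus $B$ is self-projective, and appears in the list of Theorem \ref{MainThm}. The same holds for $B\vee B'$ whenever $B,B'\in\mathcal B$. Comparing homology groups, we see that the non-contractible members of $\mathcal B$ are all wedges of copies of a single listed sphere $S$. Then $\cell(A)=\cell(S)$. If there are no such members, take $S=\ast$.
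\end{proof}

\begin{proof}[Proof of Theorem \ref{LThm}]
Postnikov sections are localizations, so (1) implies (2). Theorem \ref{homotopy} says that (2) implies (3). As observed in \cite{BD}, (3) implies (1), because $L_f$ preserves finite products and $L_f\Omega^nX\simeq\Omega^nL_{\Sigma^nf}X$ \cite[3.A]{Farjoun}. Finally, a finite complex has finitely generated homology, so (3) and (4) are equivalent by Theorem \ref{MainThm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Badzioch} B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. 155 (2002), 895--913.

\bibitem{BBD} B. Badzioch, D. Blanc and W. Dorabia{\l}a, \emph{Recognizing mapping spaces}, J. Pure Appl. Algebra 218 (2014), 181--196.

\bibitem{BCV} B. Badzioch, K. Chung and A. A. Voronov, \emph{The canonical delooping machine}, J. Pure Appl. Algebra 208 (2007), 531--540.

\bibitem{BD} B. Badzioch and W. Dorabia{\l}a, \emph{A note on localizations of mapping spaces}, Israel J. Math. 177 (2010), 441--444.

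\bibitem{BSS} T. Barthel, T. Schlank and N. Stapleton, \emph{Chromatic homotopy theory is asymptotically algebraic}, Invent. Math. 220 (2020), 737--845.

\bibitem{Bittner} A. Bittner, \emph{Detecting mapping spaces}, arXiv:1903.05668.

\bibitem{BV} J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{Farjoun} E. Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{GK} S. Ghosh and B. Kundu, \emph{Good objects in the equivariant world}, arXiv:2411.02803.

\bibitem{Hirschhorn} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998), 1--49.

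\bibitem{Levy} I. Levy, \emph{The algebraic K-theory of the $K(1)$-local sphere via TC}, arXiv:2209.05314.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton Univ. Press, 2009.

\bibitem{MR} M. Mahowald and C. Rezk, \emph{Brown--Comenetz duality and the Adams spectral sequence}, Amer. J. Math. 121 (1999), 1153--1177.

\bibitem{May} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{Mitchell} S. A. Mitchell, \emph{Finite complexes with $A(n)$-free cohomology}, Topology 24 (1985), 227--246.

\bibitem{Ravenel} D. C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. 106 (1984), 351--414.

\bibitem{Rosicky} J. Rosick\'y, \emph{On homotopy varieties}, Adv. Math. 214 (2007), 525--550.

\bibitem{Sartwell} M. Sartwell, \emph{A $P$-local delooping machine}, arXiv:1510.08404.

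\bibitem{Segal} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem{Stallings} J. R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968), 312--334.

\end{thebibliography}

\end{document}
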